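\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\KSp}{\widetilde{\mathrm{KSp}}_0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
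\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{The existence of direct summands is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module over a polynomial ring, given by a presentation matrix. Eisenbud asked for an algorithm to decompose $M$ as a direct sum. We show that over every field it is undecidable whether a nontrivial decomposition exists, even for projective modules of rank $2$ over one fixed smooth algebra. It is also undecidable whether a projective module of rank $3$ over a smooth $\Q$-algebra has a free summand of rank $1$. The modules are constructed by obstruction theory in the $\A^1$-homotopy category.

We deduce that both problems, when restricted to stably free modules over smooth $\Q$-algebras, are at least as hard as Hilbert's tenth problem over $\Q$.
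\end{abstract}

\maketitle

\section{Introduction}

Fix a prime field $k$ and a commutative $k$-algebra $R$ of finite type. A finitely generated $R$-module $M$ is \emph{decomposable} if there is an isomorphism
\begin{equation}\label{eq:dec}
M \cong M_1 \oplus M_2
\end{equation}
in which neither $M_1$ nor $M_2$ is $0$. In the study of projective modules, the case $M_1 = R$ is the one that has received most attention. Both $R$ and $M$ are described by finitely many polynomials, so the following makes sense.

\begin{question}\label{qu:main}
Is there an algorithm that decides whether $M$ is decomposable? Is there one that decides whether $M$ has a free summand of rank $1$?
\end{question}

Decomposition is among the problems that Eisenbud lists in \cite[\S 15.10.9]{Eis} as lacking an algorithm. Projective modules over polynomial rings are free, and bases for them can be computed \cite{LS}. Mallory and Sayrafi \cite{MS} observe that there is still no algorithm for arbitrary modules, and they treat two large classes.

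\begin{theorem*}[Mallory--Sayrafi]
There are probabilistic algorithms that find the indecomposable summands of a graded module over a positively graded algebra, and of a module over a local algebra whose residue field lies in $\overline{\mathbb F}_p$.
\end{theorem*}

These algorithms rest on the eigenvalues of an endomorphism of $M$ at the distinguished maximal ideal. When $R$ is neither graded nor local, no such ideal is available.

We answer both parts of Question \ref{qu:main} in the negative. The statement below summarizes Theorem \ref{th:projective}.

\begin{theorem*}
For each prime field $k$ there is a smooth $k$-algebra $A$ such that no algorithm decides whether a projective $A$-module of rank $2$ is decomposable. No algorithm decides, given a smooth $\Q$-algebra $B$ and a projective $B$-module $P$ of rank $3$, whether $P$ has a free summand of rank $1$.
\end{theorem*}

\begin{remark}
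Write $A$ as a quotient of $k[x_1,\dots,x_d]$. An $A$-module has the same submodules over either ring, so decomposability is undecidable for modules over this one polynomial ring. The indecomposable modules in our construction stay indecomposable over every extension of $k$. The first assertion therefore holds over every field.
\end{remark}

The modules that occur here are distinguished by their Chern classes, and one might hope that Question \ref{qu:main} has a positive answer for stably free modules, whose Chern classes vanish. Our second result, Theorem \ref{th:stablyfree}, concerns these.

\begin{theorem*}
Let the input consist of a smooth $\Q$-algebra $R$ and an $R$-module $P$. An algorithm for any one of the following tasks would decide whether a polynomial with integer coefficients has a rational zero:
\begin{enumerate}
\item given $P \oplus R \cong R^3$, to decide whether $P$ is decomposable;
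\item given $P \oplus R^2 \cong R^5$, to decide whether $P$ has a free summand of rank $1$;
\item given $P \oplus R \cong R^5$, to decide whether $P$ has a free summand of rank $2$.
\end{enumerate}
\end{theorem*}

The main result of the recent preprint \cite{OAI} is that the existence of rational zeros is undecidable. Granting that result, which we use nowhere else, all three tasks are impossible. In particular, it is then undecidable whether a unimodular row of length $5$ is the first row of a right-invertible $3 \times 5$ matrix.

\subsection*{Geometry}

If a vector bundle $E$ of rank $2$ with trivial determinant is decomposable, then $E \cong L \oplus L^{-1}$ for a line bundle $L$, and
\begin{equation}\label{eq:square}
c_1(L)^2 = -c_2(E).
\end{equation}
When the Picard group is finitely generated, \eqref{eq:square} is a system of quadratic Diophantine equations in the unknown $L$.

Equations of this kind are a known source of undecidability in topology. \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner used them to show that the extension problem for continuous maps is undecidable \cite{CKMVW}, see also \cite{Man}. Manin and Weinberger \cite{MW} proved the same for the immersion problem in even codimension, where a Pontryagin class is required to be the square of an Euler class. Our use of \eqref{eq:square}, and of its real counterpart, is an algebraic form of their idea.

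The difficulty in algebra is sufficiency. Chern classes seldom determine an algebraic vector bundle, so a solution of \eqref{eq:square} need not yield a splitting. We require smooth affine varieties on which \eqref{eq:square} can be an arbitrary Diophantine problem, but on which the bundles of rank $2$ can nonetheless be classified.

\subsection*{Method}

In Proposition \ref{pr:encode} we restate a Diophantine equation as the question of whether a given element of a group
\[ \Gamma = (\Lambda \otimes \Lambda')/\langle u_1 \otimes v_1, \dots, u_m \otimes v_m\rangle \]
is the class of a pure tensor. Because the relations are themselves pure tensors, $\Gamma$ is the second Chow group of a toric variety whose orbits have codimension at most $2$. We replace this variety by an affine one, $Y$, using Jouanolou's device \cite{Jou}.

Although $Y$ has large dimension, in $\A^1$-homotopy theory it behaves as a surface does. Morel's obstruction theory \cite{Mor} and the representability theorem of \cite{AHW} then show that bundles of rank $2$ with trivialized determinant are classified by symplectic $K$-theory; the comparison of the two is a familiar technique, for which see \cite{AF14}. This gives a bundle $E_c$ for each $c \in \Gamma$, and it splits exactly when $c$ is the class of a pure tensor.

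To pass from invertible summands to free ones, we consider hermitian forms on $E_c$ over a Weil restriction of $Y$. To obtain stably free modules, we pull back to a variety of stable trivializations. In both steps, summands are ruled out by looking at real or complex points, as in \cite{Swan}. The second step annihilates a multiple of $c$, and this is why rational solutions take the place of integer ones.

\subsection*{What remains open}

We do not determine whether freeness of a stably free module is decidable. Our results on free summands use real points, and they say nothing about algebraically closed or finite ground fields. We have made no attempt to minimize the dimension of $A$, which is very large.

\section{Conventions and notation}

Rings are commutative and modules are finitely generated. The letter $k$ denotes a prime field. Cohomology of topological spaces has integer coefficients unless we say otherwise.

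\subsection{Algorithms}\label{sec:algorithms}

A $k$-algebra is specified by generators and relations, and a module by a presentation matrix. A projective module may equally be specified by an idempotent matrix. Equality in a $k$-algebra can be tested with Gr\"obner bases. Hence a finite list of matrices satisfying prescribed polynomial identities can be found by exhaustive search, provided it is known to exist.

We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Mat}: there is a polynomial $F \in \Z[T_1,\dots,T_r]$ whose set of values $F(\Z^r)$ is not recursive.

\subsection{Symplectic modules}

A \emph{symplectic module} over $R$ is a projective module with a nondegenerate alternating form. Its determinant is trivial. We write $\Hyp(V) = V \oplus V^\vee$ for the hyperbolic module on $V$. This construction induces a homomorphism $\Hyp : K_0(R) \to \mathrm{KSp}_0(R)$. When $\Spec R$ is connected, $\KSp(R)$ denotes the subgroup of classes of rank $0$. It is the colimit of the sets of isometry classes of symplectic modules of rank $2n$, along addition of $\Hyp(R)$.

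\subsection{Homotopy theory}\label{sec:homotopy}

We write $[X, Y]$ for the set of maps in the $\A^1$-homotopy category of \cite{MV} over $k$. Sheaf cohomology is taken in the Nisnevich topology. The results of \cite{Mor} apply to finite fields by virtue of \cite{HK}. We rely on the following facts.

\begin{enumerate}
\item[(H1)] If $X$ is smooth and affine, then $[X, B\Sp(2n)]$ is the set of isometry classes of symplectic modules of rank $2n$ on $X$ \cite[Theorem 4.1.2]{AHW}.
\item[(H2)] The space $B\Sp(2n)$ is $\A^1$-simply connected. The $\A^1$-homotopy fibre of $B\Sp(2n) \to B\Sp(2n+2)$ is $\Sp(2n+2)/\Sp(2n) \simeq \A^{2n+2} \setminus \{0\}$, which is $\A^1$-$2n$-connected and has strictly $\A^1$-invariant homotopy sheaves \cite{Mor, AHW}.
\item[(H3)] If $\mathbf M$ is strictly $\A^1$-invariant, then $\tilde H^n(\Gm^{\wedge q}, \mathbf M) = 0$ for $n > 0$ and $q \ge 0$. This is \cite[Theorem 6.13]{Mor} applied to Eilenberg--MacLane spaces.
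\end{enumerate}

\section{Tensor problems}

\begin{definition}\label{def:tensor}
A \emph{tensor datum} consists of nonzero free abelian groups $\Lambda$, $\Lambda'$ of finite rank and pairs $(u_j, v_j) \in \Lambda \times \Lambda'$, for $1 \le j \le m$, such that
\[ \Gamma = (\Lambda \otimes \Lambda')/\langle u_1 \otimes v_1, \dots, u_m \otimes v_m \rangle \]
is torsion-free. The class of $u \otimes v$ in $\Gamma$ is written $uv$. An element $c \in \Gamma$ is \emph{pure} if $c = uv$ for some $u \in \Lambda$ and $v \in \Lambda'$. It is \emph{rationally pure} if $\lambda c$ is pure for some nonzero integer $\lambda$.
\end{definition}

Reductions of Diophantine equations to bilinear systems appear in \cite{CKMVW, Man}. What we need in addition is that the relations be pure tensors.

\begin{proposition}\label{pr:encode}
From $F \in \Z[T_1,\dots,T_r]$ one can compute a tensor datum, and from $F$ and $n \in \Z$ a nonzero element $c(n) \in \Gamma$, with the following properties. The element $c(n)$ is pure if and only if $n \in F(\Z^r)$, and it is rationally pure if and only if $n \in F(\Q^r)$.
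\end{proposition}

\begin{proof}
Choose a sequence of multiplications that evaluates $F$, in which each factor is an integer linear combination of $1$, the $T_i$ and the products already formed. Let the last multiplication be $F \cdot 1$. We introduce unknowns $x_1, \dots, x_N$ as follows. Both $x_1$ and $x_2$ stand for $1$. There is one unknown for each $T_i$. Each multiplication $\mu$ has three unknowns of its own, $x_p$ and $x_q$ for the factors and $x_s$ for the product. The indices $p,q,s$ depend on $\mu$, and the five indices $1,2,p,q,s$ are distinct.

Over $\Z$ or $\Q$, the equation $F = n$ is now equivalent to a system
\begin{equation}\label{eq:slp}
Cx = b(n), \qquad x_p x_q = x_s \quad \text{for each } \mu .
\end{equation}
The linear part says that $x_1 = 1$, that $x_2 = 1$, that each factor is the prescribed linear combination, and that the last product is $n$. The integer matrix $C$ does not depend on $n$. The linear part by itself has an integer solution $x^{(n)}$, in which the $T_i$ and all products but the last are $0$.

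Take further unknowns $y_0$ and, for each $\mu$, $y_\mu$ and $y'_\mu$. Consider the bilinear system
\begin{equation}\label{eq:bilinear}
y_0\, Cx = b(n), \qquad x_1 y_\mu = 1, \qquad x_q y_\mu - x_2 y'_\mu = 0, \qquad x_s y_\mu - x_p y'_\mu = 0 .
\end{equation}
One of its equations is $x_1 y_0 = 1$. Any solution $(x,y)$ may therefore be replaced by $(y_0 x, y_0^{-1} y)$, so that $y_0 = 1$. Then $x_1 = x_2 = y_\mu = 1$ and $y'_\mu = x_q$, and what remains is \eqref{eq:slp}. Thus \eqref{eq:slp} and \eqref{eq:bilinear} are solvable together, over $\Z$ and over $\Q$.

Let $\Lambda$ have basis $e_i$ with coordinates $x_i$, and let $\Lambda'$ have basis $f_0, f_\mu, f'_\mu$ with coordinates $y_0, y_\mu, y'_\mu$. The left sides of \eqref{eq:bilinear} define a homomorphism $\Phi$ from $\Lambda \otimes \Lambda'$ to a free abelian group. Put $\Gamma = (\Lambda \otimes \Lambda')/\ker \Phi$, which is torsion-free. Let $c(n)$ be the class of
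\[ x^{(n)} \otimes f_0 + \sum_\mu e_1 \otimes f_\mu . \]
Its image under $\Phi$ is the vector of right sides of \eqref{eq:bilinear}. So $c(n)$ is nonzero, and it is pure (resp.\ rationally pure) exactly when \eqref{eq:bilinear} has an integer (resp.\ rational) solution.

It remains to generate $\ker \Phi$ by pure tensors. The kernel is generated by $(\ker C) \otimes f_0$ together with the following elements, for each $\mu$:
\begin{gather*}
e_i \otimes f_\mu \quad (i \ne 1, q, s), \qquad e_i \otimes f'_\mu \quad (i \ne 2, p), \\
e_q \otimes f_\mu + e_2 \otimes f'_\mu, \qquad e_s \otimes f_\mu + e_p \otimes f'_\mu .
\end{gather*}
Since $1,2,p,q,s$ are distinct, the two elements on the second line are congruent, modulo those on the first, to $(e_q + e_2) \otimes (f_\mu + f'_\mu)$ and $(e_s + e_p) \otimes (f_\mu + f'_\mu)$.
\end{proof}

The next lemma is a standard application of the four-squares theorem.

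\begin{lemma}\label{lem:denominators}
From a polynomial $F$ with integer coefficients one can compute another, $F'$, such that the following are equivalent: $F$ has a rational zero; $F'$ has an integer zero; $F'$ has a rational zero.
\end{lemma}

\begin{proof}
Put $D = 1 + S_1^2 + \dots + S_4^2$ and $F' = D^{\deg F} F(T_1/D, \dots, T_r/D)$. The polynomial $D$ takes every positive integer value on $\Z^4$, and it has no zero in $\Q^4$.
\end{proof}

\section{The variety of a tensor datum}\label{sec:variety}

A tensor datum is fixed from here until the end of Section \ref{sec:summands}.

\subsection{Definitions}

Extend the list $u_1,\dots,u_m$ to $u_1,\dots,u_a$ by appending two copies of a basis of $\Lambda$. Extend $v_1,\dots,v_m$ to $v_1,\dots,v_b$ in the same way. Let $G$ be the split torus with character group $\Lambda \oplus \Lambda'$. It acts on $\A^{a+b}$ so that the coordinates $z_1,\dots,z_a$ have degrees $u_1,\dots,u_a$ and the coordinates $z'_1,\dots,z'_b$ have degrees $v_1,\dots,v_b$. Let $Z$ be the union of the subspaces
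\begin{equation}\label{eq:subspaces}
\{z_i = z_{i'} = 0\} \ \ (i \ne i'), \qquad \{z'_j = z'_{j'} = 0\} \ \ (j \ne j'), \qquad \{z_j = z'_j = 0\} \ \ (j \le m),
\end{equation}
and let $U$ be its complement.

For each pair $(i,j)$ other than $(1,1), \dots, (m,m)$, let $g_{ij}$ be the product of all the coordinates except $z_i$ and $z'_j$. The open sets $\{g_{ij} \ne 0\}$ have union $U$. The degrees of the factors of any one $g_{ij}$ generate $\Lambda \oplus \Lambda'$. Define a graded ring
\[ \tilde A = k[z, z', w_{ij}] \Big/ \Big(\sum g_{ij} w_{ij} - 1\Big), \qquad \deg w_{ij} = -\deg g_{ij}. \]

\begin{notation}
We write $A$ for the part of $\tilde A$ of degree $0$, and $Y = \Spec A$. For $\chi \in \Lambda \oplus \Lambda'$, the part of degree $\chi$ is denoted $L_\chi$.
\end{notation}

The map $\Spec \tilde A \to U$ is a $G$-equivariant affine bundle. The open sets $\{g_{ij}w_{ij} \ne 0\}$ cover $Y$, and over each of them $\tilde A$ has homogeneous units of every degree. Hence $\Spec \tilde A \to Y$ is a Zariski-locally trivial $G$-torsor. It follows that $Y$ is smooth and geometrically integral, that $L_\chi$ is invertible, and that $L_\chi \otimes L_\psi \cong L_{\chi + \psi}$.

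Generators for $A$ and $L_\chi$ are obtained by solving linear equations in nonnegative integers, and relations by elimination. These objects are thus computable from the tensor datum.

\subsection{Cohomological dimension}

\begin{proposition}\label{pr:cd}
If $\mathbf M$ is a strictly $\A^1$-invariant sheaf, then $H^n(Y, \mathbf M) = 0$ for $n \ge 3$.
\end{proposition}

\begin{proof}
The coordinates $z_i$ and $z'_j$ are sections of line bundles on $Y$. Let $Y^p$ be the open set where at most $p$ of them vanish. By \eqref{eq:subspaces}, we have $Y^2 = Y$. The closed subset $Y^p \setminus Y^{p-1}$ of $Y^p$ is a disjoint union of strata $Y_J$, where $J$ is the set of $p$ coordinates that vanish.

Let $O_J \subset U$ be the corresponding torus orbit. Some $g_{ij}$ is invertible on $O_J$, and by solving for $w_{ij}$ we identify the preimage of $O_J$ in $\Spec \tilde A$ with the product of $O_J$ and a representation of $G$. The group $G$ is a subtorus of $O_J$. Therefore $Y_J$ is the product of a split torus $\Gm^e$ and an affine space. It is cut out transversally by the sections in $J$. Its normal bundle is then a sum of $p$ line bundles, and these are trivial because $\Pic(Y_J) = 0$.

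We conclude that $Y^0$ is $\A^1$-equivalent to a split torus. By homotopy purity \cite{MV}, the quotient $Y^p/Y^{p-1}$ is $\A^1$-equivalent to a wedge of spaces $S^p \wedge \Gm^{\wedge p} \wedge (\Gm^e)_+$. After one suspension, $(\Gm^e)_+$ splits as a wedge of smash powers of $\Gm$. By (H3), the space $Y^0$ has no cohomology above degree $0$, and $Y^p/Y^{p-1}$ has none above degree $p$. The long exact sequences of the pairs $(Y^p, Y^{p-1})$ finish the proof.
\end{proof}

\subsection{Chow groups}

\begin{proposition}\label{pr:chow}
Let $K$ be a field containing $k$. Then $\chi \mapsto L_\chi$ is an isomorphism $\Lambda \oplus \Lambda' \to \Pic(Y_K)$. There is an isomorphism $\CH^2(Y_K) \cong \Gamma$ under which
\[ c_1(L_{u+v})^2 = 2uv \qquad \text{for all } u \in \Lambda,\ v \in \Lambda'. \]
\end{proposition}

\begin{proof}
We use the equivariant Chow groups of \cite{EG}. Homotopy invariance gives $\CH^*(Y_K) = \CH^*_G(U_K)$. This ring is the quotient of $\CH^*_G(\A^{a+b}_K) = \Sym(\Lambda \oplus \Lambda')$ by the classes supported on $Z$. There are no such classes in degree $1$. In degree $2$ they are generated by the classes of the subspaces \eqref{eq:subspaces}, each of which is the product of the degrees of its two equations. Every basis element was appended twice, so the first two families in \eqref{eq:subspaces} generate $\Sym^2 \Lambda$ and $\Sym^2 \Lambda'$. The quotient by these is $\Lambda \otimes \Lambda'$, and the third family imposes the relations $u_j \otimes v_j$.
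\end{proof}

\section{Symplectic modules of rank 2}

\begin{proposition}\label{pr:stable}
For every $n \ge 1$, addition of $\Hyp(A)$ is a bijection from the isometry classes of symplectic $A$-modules of rank $2n$ to those of rank $2n+2$. Consequently $E \mapsto [E] - [\Hyp(A)]$ is a bijection from the isometry classes of rank $2$ to $\KSp(A)$.
\end{proposition}

\begin{proof}
By (H1), the map in question is $[Y, B\Sp(2n)] \to [Y, B\Sp(2n+2)]$. We use the Moore--Postnikov factorization, as set out in \cite[\S 6.1]{AF15}. By (H2) it is a tower of principal fibrations with fibres $K(\bm\pi_i, i)$, where $\bm\pi_i = \bm\pi_i(\A^{2n+2} \setminus \{0\})$ vanishes for $i \le 2$. Only finitely many stages affect maps from $Y$. The obstruction to lifting through the $i$-th stage lies in $H^{i+1}(Y, \bm\pi_i)$, and the group $H^i(Y, \bm\pi_i)$ acts transitively on the classes of lifts. For $i \ge 3$ both groups vanish, by Proposition \ref{pr:cd}. So lifts exist and are unique.
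\end{proof}

\begin{proposition}\label{pr:theta}
There is a homomorphism $\theta : \Gamma \to \KSp(A)$ such that
\[ \theta(uv) = [\Hyp(L_{u+v})] - [\Hyp(A)] \qquad \text{for all } u \in \Lambda,\ v \in \Lambda'. \]
\end{proposition}

\begin{proof}
Write $\xi(\chi) = [L_\chi] - 1 \in K_0(A)$. If $L_\chi$ and $L_\psi$ have sections with no common zero, then the Koszul complex
\begin{equation}\label{eq:koszul}
0 \to A \to L_\chi \oplus L_\psi \to L_{\chi + \psi} \to 0
\end{equation}
is exact, and so $\xi(\chi)\xi(\psi) = 0$. This applies to each pair of coordinates in \eqref{eq:subspaces}.

In particular, $\xi(e)\xi(e') = 0$ for any two members $e, e'$ of the chosen basis of $\Lambda$, equal or not. For $u = \sum n_e e$ we obtain
\[ [L_u] = \prod_e (1 + \xi(e))^{n_e} = 1 + \sum_e n_e\, \xi(e), \]
so $\xi$ is additive on $\Lambda$. Next take $\chi = \psi = e$ in \eqref{eq:koszul} and tensor with $L_{-e}$. This shows that $L_e \oplus L_{-e}$ is free. A free symplectic module of rank $2$ is isometric to $\Hyp(A)$, so $\Hyp(\xi(e)) = 0$. By additivity, $\Hyp(\xi(u)) = 0$ for all $u \in \Lambda$. The same statements hold for $\Lambda'$.

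We may now define a homomorphism on $\Lambda \otimes \Lambda'$ by $u \otimes v \mapsto \Hyp(\xi(u)\xi(v))$. The third family in \eqref{eq:subspaces} gives $\xi(u_j)\xi(v_j) = 0$ for $j \le m$, so it descends to a homomorphism $\theta$ on $\Gamma$. Finally $\xi(u+v) = \xi(u) + \xi(v) + \xi(u)\xi(v)$, whence $\theta(uv) = \Hyp(\xi(u+v))$.
\end{proof}

\begin{notation}
For $c \in \Gamma$, we write $E_c$ for the symplectic $A$-module of rank $2$ that corresponds to $\theta(c)$ under Proposition \ref{pr:stable}.
\end{notation}

\begin{proposition}\label{pr:Ec}
The module $E_c$ can be computed from the tensor datum and $c$. It satisfies $c_2(E_c) = -2c$. If $c = uv$, then $E_c \cong L_{u+v} \oplus L_{u+v}^{-1}$. The module $E_0$ is free.
\end{proposition}

\begin{proof}
Write $c = \sum_{i=1}^t u^{(i)} v^{(i)}$ with $t \ge 1$, and put $\chi_i = u^{(i)} + v^{(i)}$. By Proposition \ref{pr:stable}, the module $E_c$ is characterized by the existence of an isometry
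\begin{equation}\label{eq:Ec}
E_c \perp \Hyp(A)^{t-1} \cong \Hyp(L_{\chi_1}) \perp \dots \perp \Hyp(L_{\chi_t}).
\end{equation}
It can therefore be found by the search of Section \ref{sec:algorithms}. The Whitney formula and Proposition \ref{pr:chow} give $c_2(E_c) = -\sum c_1(L_{\chi_i})^2 = -2c$. The last two assertions are the case $t = 1$.
\end{proof}

\section{Realization}\label{sec:realization}

In this section $k = \Q$, and an element $c \in \Gamma$ is fixed.

\subsection{Complex points}

Let $\sE$ denote the topological vector bundle on $Y(\C)$ associated with $E_c$.

\begin{proposition}\label{pr:singular}
The map $\chi \mapsto c_1(L_\chi)$ is an isomorphism $\Lambda \oplus \Lambda' \to H^2(Y(\C))$. The cycle map $\Gamma \to H^4(Y(\C))$ is injective.
\end{proposition}

\begin{proof}
We have $H^*(Y(\C)) = H^*_G(U(\C))$ and $H^*_G(\C^{a+b}) = \Sym(\Lambda \oplus \Lambda')$. Since $Z$ has complex codimension $2$, the equivariant cohomology of $\C^{a+b}$ with supports in $Z(\C)$ vanishes in degrees less than $4$. In degree $4$ it is generated by the classes of the components of $Z$. The long exact sequence now gives the result, by the calculation in Proposition \ref{pr:chow}.
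\end{proof}

We regard $\Gamma$ as a subgroup of $H^4(Y(\C))$. Then $c_2(\sE) = -2c$.

\begin{lemma}\label{lem:bundle}
Let $J$ be a $2$-connected Lie group with $H^3(J) \cong \Z$, and let $M \to Y(\C)$ be a principal $J$-bundle. Suppose a generator of $H^3(J)$ transgresses to $2dc$, where $d \in \Z$. If $\sE|_M$ is a sum of two line bundles, then there are $u \in \Lambda$, $v \in \Lambda'$ and an integer $\lambda \equiv 1 \pmod d$ such that $uv = \lambda c$, and $\sE|_M$ is the pullback of $L_{u+v} \oplus L_{u+v}^{-1}$.
\end{lemma}

\begin{proof}
The Serre spectral sequence shows that $H^2(Y(\C)) \to H^2(M)$ is an isomorphism, and that the kernel of $H^4(Y(\C)) \to H^4(M)$ is generated by $2dc$. Thus every complex line bundle on $M$ is the pullback of some $L_{u+v}$. Since $\sE$ has trivial determinant, $\sE|_M$ has the asserted form. Comparing second Chern classes gives $2uv - 2c \in 2d\Z c$, and we may cancel $2$ because $\Gamma$ is torsion-free.
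\end{proof}

\subsection{Real points}

For a $\Q$-algebra $B$, write $B[\ii] = B \otimes_\Q \Q(\sqrt{-1})$, equipped with complex conjugation. The functor $B \mapsto Y(B[\ii])$ is represented by a Weil restriction $\Spec B_0$, whose equations are the real and imaginary parts of those of $Y$. It is smooth and geometrically integral, being a form of $Y \times Y$. Its space of real points is $Y(\C)$.

There is a tautological homomorphism $A \to B_0[\ii]$. If $V$ is an $A$-module and $B$ is a $B_0$-algebra, we put $V_B = V \otimes_A B[\ii]$.

\begin{lemma}\label{lem:hermitian}
One can compute an element $\delta \in B_0$ without real zeros, such that $B = B_0[1/\delta]$ has the following properties. Every $(L_\chi)_B$ carries a nondegenerate hermitian form. The module $(E_c)_B$ carries a computable nondegenerate hermitian form $h$ that is positive definite at all real points.
\end{lemma}

\begin{proof}
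Let $V$ be the image of an idempotent matrix $\pi$ over $A$. Over $B_0[\ii]$, form the hermitian matrix $\pi^*\pi + (1-\pi)^*(1-\pi)$, where $*$ is the conjugate transpose. It is positive definite at every real point, so its determinant $\delta_V \in B_0$ has no real zeros. The image and kernel of $\pi$ are orthogonal for this form. Its restriction to the image is therefore nondegenerate once $\delta_V$ is inverted.

Let $\delta$ be the product of the $\delta_V$, where $V$ runs over $E_c$ and the $L_\chi$ for $\chi$ in a basis of $\Lambda \oplus \Lambda'$. Forms on the remaining $L_\chi$ are obtained from tensor products and duals.
\end{proof}

Set $X = \Spec B$, so that $X(\R) = Y(\C)$. The hermitian forms on $(E_c)_B$ constitute a projective $B$-module $W$ of rank $4$, whose formation commutes with base change. The element $h \in W$ is nonzero in every fibre.

\begin{notation}
We write $P_c = W/Bh$, a projective $B$-module of rank $3$. The associated real vector bundle on $X(\R)$ is denoted $\sP$.
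\end{notation}

If $E_c$ is the image of $\pi$, then $W$ consists of the hermitian matrices $\eta$ with $\pi^*\eta\pi = \eta$. Hence $P_c$ is computable.

The metric $h$ reduces the structure group of $\sE$ to $\SU(2)$, and identifies $\sP$ with the bundle of traceless self-adjoint endomorphisms of $\sE$. In other words, $\sP$ is associated with the adjoint representation $\SU(2) = \Spin(3) \to \mathrm{SO}(3)$.

\begin{lemma}\label{lem:translate}
If $c$ is pure, then $P_c$ has a free summand of rank $1$. If $M \to X(\R)$ is a continuous map and $\sP|_M$ has a nowhere vanishing section, then $\sE|_M$ is a sum of two line bundles.
\end{lemma}

\begin{proof}
If $c$ is pure, Proposition \ref{pr:Ec} gives a surjection $E_c \to L_\chi$ for some $\chi$. Let $w \in W$ be the pullback of a nondegenerate hermitian form on $(L_\chi)_B$. At each point of $X$, the form $w$ is nonzero and degenerate, whereas $h$ is nondegenerate. So $w$ is nowhere a multiple of $h$. Its image in $P_c$ vanishes nowhere, and generates a free summand.

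For the second assertion, a nonzero traceless self-adjoint endomorphism of $\C^2$ has one positive and one negative eigenvalue. The two eigenspaces give the line bundles.
\end{proof}

\section{The existence of summands}\label{sec:summands}

\subsection{The projective case}

\begin{proposition}\label{pr:projective}
Let $c \in \Gamma$ and let $K$ be a field containing $k$. Then $E_c \otimes_k K$ is decomposable if and only if $c$ is pure. When $k = \Q$, the module $P_c$ has a free summand of rank $1$ if and only if $c$ is pure.
\end{proposition}

\begin{proof}
If $c$ is pure, the summands are provided by Proposition \ref{pr:Ec} and Lemma \ref{lem:translate}.

Suppose $E_c \otimes_k K$ is decomposable. Since $Y_K$ is connected and the determinant is trivial, it has the form $L \oplus L^{-1}$. By Proposition \ref{pr:chow} we may take $L = L_{u+v}$, and then $-2c = -2uv$ in $\CH^2(Y_K) = \Gamma$. Hence $c = uv$.

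Suppose $P_c$ has a free summand of rank $1$. Then $\sP$ has a nowhere vanishing section, and $\sE$ is a sum of line bundles by Lemma \ref{lem:translate}. The same comparison of Chern classes applies, with Proposition \ref{pr:singular} in place of Proposition \ref{pr:chow}.
\end{proof}

\begin{remark}
The modules $E_c$ and $E_{c'}$ are isomorphic only if $c = c'$, as their Chern classes show. Within this family, then, isomorphism and freeness are easy to decide.
\end{remark}

\subsection{The stably free case}

Let $k = \Q$ and $c \ne 0$. Let $\Spec A' \to Y$ be the $\SL(3)$-torsor of isomorphisms $E_c \oplus A \cong A^3$ of determinant $1$. Let $\Spec B' \to X$ be the $\GL(5)$-torsor of isomorphisms $P_c \oplus B^2 \cong B^5$. The algebras $A'$ and $B'$ are smooth domains. They are computable, since they are obtained by adjoining the entries of matrices subject to explicit identities. The modules $E' = E_c \otimes_A A'$ and $P' = P_c \otimes_B B'$ come with tautological isomorphisms
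\[ E' \oplus A' \cong (A')^3, \qquad P' \oplus (B')^2 \cong (B')^5 . \]

\begin{proposition}\label{pr:sf2}
If $c$ is pure, then $E'$ is decomposable. If $E' \otimes_\Q \C$ is decomposable, then $c$ is rationally pure.
\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{pr:Ec} by base change.

Let $M$ be the space of complex points of $\Spec A'$. It is a principal $\SL(3,\C)$-bundle over $Y(\C)$, and a generator $x$ of $H^3(\SL(3,\C))$ transgresses to $\pm c_2(\sE) = \mp 2c$. If $E' \otimes_\Q \C$ is decomposable, then Lemma \ref{lem:bundle} applies with $d = 1$. We obtain $uv = \lambda c$, where $\sE|_M$ is the pullback of $L_{u+v} \oplus L_{u+v}^{-1}$. We must exclude the possibility $\lambda = 0$.

If $uv = 0$, then $L_{u+v} \oplus L_{u+v}^{-1} \cong E_0$ is free, so $\sE|_M$ is trivial. By rescaling one basis vector we obtain a trivialization of determinant $1$. This is a map over $Y(\C)$ from $M$ to the $\SL(2,\C)$-frame bundle of $\sE$. On a fibre it restricts to a continuous map
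\[ f : \SL(3,\C) \to \SL(2,\C) \simeq S^3 . \]
A generator $y$ of $H^3(S^3)$ also transgresses to $\pm c_2(\sE)$, which has infinite order. Naturality of the transgression therefore forces $f^*y = \pm x$. With coefficients in $\Z/(2)$, we have $\mathrm{Sq}^2 y = 0$. On the other hand $\mathrm{Sq}^2 x \ne 0$, as one sees on the $5$-skeleton $\Sigma \C\mathrm{P}^2$ of $\SU(3)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{pr:sf3}
Each of the following statements implies the next:
\begin{enumerate}
\item $c$ is pure;
\item $P'$ has a free summand of rank $1$;
\item $P' \oplus B'$ has a free summand of rank $2$;
\item $c$ is rationally pure.
\end{enumerate}
\end{proposition}

\begin{proof}
The first implication follows from Lemma \ref{lem:translate}, and the second is clear. Assume (3).

Let $M \to X(\R)$ be the principal $\Spin(5)$-bundle obtained from $\sE$ through the inclusion $\SU(2) = \Spin(3) \subset \Spin(5)$. The bundle $\sP \oplus \R^2$ is tautologically trivialized over $M$, so that $M \to X(\R)$ factors through the real points of $\Spec B'$. Hence there is a real bundle $\mathcal Q$ of rank $2$ on $M$ and an isomorphism
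\[ \sP|_M \oplus \R \cong (\mathcal Q \oplus \R) \oplus \R . \]
We may choose a metric and an orientation on $\mathcal Q$, and take this isomorphism to be an orientation-preserving isometry. For any oriented euclidean bundle $\mathcal V$ of rank $3$, the bundle of self-dual $2$-forms on $\mathcal V \oplus \R$ is isomorphic to $\mathcal V$. It follows that $\sP|_M \cong \mathcal Q \oplus \R$. By Lemma \ref{lem:translate}, the bundle $\sE|_M$ is a sum of line bundles.

A generator of $H^3(\Spin(5))$ transgresses to the class $p_1/2$, which generates $H^4(B\Spin(5))$. The adjoint representation has $p_1 = -4c_2$ in $H^4(B\SU(2)) \cong \Z$, so $p_1/2$ restricts to $-2c_2$. For the bundle $M$ the transgression is thus $-2c_2(\sE) = 4c$. Lemma \ref{lem:bundle} applies with $d = 2$, and gives $uv = \lambda c$ with $\lambda$ odd. In particular $\lambda \ne 0$.
\end{proof}

\section{The main results}

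\begin{theorem}\label{th:projective}
Let $k$ be a prime field. There are a nonrecursive set $\Sigma \subset \Z$, a smooth geometrically integral $k$-algebra $A$, and a computable family $E(n)$ of projective $A$-modules of rank $2$, indexed by $n \in \Z$, such that for every field $K \supseteq k$,
\[ E(n) \otimes_k K \text{ is decomposable} \iff n \in \Sigma . \]
There is also a computable family of smooth $\Q$-algebras $B(n)$, all of the same dimension, and of projective $B(n)$-modules $P(n)$ of rank $3$, such that
\[ P(n) \text{ has a free summand of rank } 1 \iff n \in \Sigma . \]
\end{theorem}

\begin{proof}
Choose $F$ so that $\Sigma = F(\Z^r)$ is not recursive. Proposition \ref{pr:encode} provides a tensor datum and elements $c(n)$ that are pure exactly when $n \in \Sigma$. Let $A$ be the algebra of Section \ref{sec:variety} and put $E(n) = E_{c(n)}$. Working over $\Q$, put $P(n) = P_{c(n)}$, and let $B(n)$ be the localization of $B_0$ over which it is defined. Now apply Proposition \ref{pr:projective}.
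\end{proof}

\begin{theorem}\label{th:stablyfree}
From a polynomial $F$ with integer coefficients, one can compute smooth $\Q$-algebras $A'$ and $B'$, modules $E'$ and $P'$ over them, and isomorphisms $E' \oplus A' \cong (A')^3$ and $P' \oplus (B')^2 \cong (B')^5$, in such a way that these four conditions are equivalent:
\begin{enumerate}
\item $F$ has a rational zero;
\item $E'$ is decomposable;
\item $P'$ has a free summand of rank $1$;
\item $P' \oplus B'$ has a free summand of rank $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:encode} to the polynomial $F'$ of Lemma \ref{lem:denominators}, and take $c = c(0)$. If $F$ has a rational zero, then $c$ is pure. Otherwise $c$ is not rationally pure. The theorem follows from Propositions \ref{pr:sf2} and \ref{pr:sf3}.
\end{proof}

\end{document}
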